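\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\numberwithin{equation}{section}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\poly}{poly}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ins}{\Im}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\gl}{g^{\mathrm{L}}}
\newcommand{\gh}{g^{\mathrm{H}}}
\newcommand{\csp}{\textsc{Max 2-Csp}}

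\title{Approximating Large-Alphabet 2-CSPs on Low Threshold Rank Graphs
via Shrinking Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an approximation scheme for 2-CSPs on graphs of low threshold rank whose
running time is quasi-polynomial in the alphabet size. The scheme of Barak,
Raghavendra and Steurer (FOCS 2011) and its successors take time exponential in
the alphabet size, even on expanders.

Specifically, for an instance with $n$ variables and alphabet size $k$, we find an
assignment within $\e$ of optimal in time
\[
  \exp\bigl(O(R\,\e^{-2}\log^6(k/\e))\bigr)\cdot\poly(n),
\]
where $R$ is the number of eigenvalues of the constraint graph above $c(\e/k)^2$.
At this threshold the earlier algorithm uses $O(Rk/\e^4)$ rounds of the Lasserre
hierarchy. Our bound also holds if $R$ is the number of eigenvalues of absolute
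value above $c\e^2/k$.

We also sharpen the guarantee for the Lasserre hierarchy itself. We show that
$O(Rk/\e^2)$ rounds suffice, where $R$ now counts only the eigenvalues above
$\e^2/2k$. This threshold has the optimal dependence on $k$: on expanders with
second eigenvalue about $1/k$, an integrality gap close to $1/2$ survives a nearly
linear number of rounds.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies how the size of the alphabet affects the cost of approximating
constraint satisfaction problems with two variables per constraint (2-CSPs). These
problems are hard to approximate in general, but they have approximation schemes
when the constraint graph is well connected. Two such settings have received most
of the attention.

The first is that of \emph{dense} graphs. Here a sample of $O(\e^{-2}\log k)$
variables tells us, up to $\e$, how good each of the $k$ labels is for a typical
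variable. This leads to running times that are quasi-polynomial in
$k$~\cite{AKK95,BHHS11,BH13,AIM14,YZ14}. The second is that of graphs with few
large eigenvalues, a much wider class that contains sparse expanders. Barak,
Raghavendra and Steurer~\cite{BRS11} showed that the Lasserre hierarchy of
semidefinite programs (SDPs) yields an approximation scheme for these graphs.
However, their number of rounds is linear in $k$, so their running time is
exponential in $k$. To our knowledge, every later algorithm for general 2-CSPs in
this setting is also exponential in $k$, even for expanders with second eigenvalue
$k^{-100}$. We show that this exponential gap between the two settings is not
inherent.

\subsection{Our results}

\paragraph{Threshold rank.}
Let $G$ be a regular weighted graph, identified with its normalized adjacency
matrix. We write $\rank_{>\tau}(G)$ for the number of eigenvalues $\lambda>\tau$,
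and $\rank^{\pm}_{>\tau}(G)$ for the number with $|\lambda|>\tau$. A \csp{}
instance $\Ins$ with alphabet $[k]$ places a constraint on every edge of $G$. The
value of an assignment is the fraction of the constraints it satisfies, and
$\opt(\Ins)$ is the largest value. The main theorem of \cite{BRS11} (Theorem~1.1
there, quantified in Section~5) says that
\begin{equation}\label{eq:brs}
  r=O(k/\e^4)\cdot\rank_{>\Omega(\e/k)^2}(G)
\end{equation}
rounds of the Lasserre hierarchy can be rounded with additive loss $\e$. Solving
this relaxation takes time $(nk)^{O(r)}$. Our main result replaces the factor
$k/\e^4$ in the exponent by $\log^6(k/\e)/\e^2$.

\begin{theorem}\label{thm:main}
There are a constant $c>0$ and a randomized algorithm with the following
guarantee. Let $\e\in(0,1)$, let $\Ins$ be a \csp{} instance with $n$ variables,
alphabet size $k\ge2$ and constraint graph $G$, and let
\[
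  R=\min\bigl\{\rank_{>c\e^2/k^2}(G),\ \rank^{\pm}_{>c\e^2/k}(G)\bigr\}.
\]
The algorithm runs in time $\exp(O(R\e^{-2}\log^6(k/\e)))\cdot\poly(n)$ and, with
probability at least $2/3$, outputs an assignment of value at least
$\opt(\Ins)-\e$.
\end{theorem}

For example, fix $\e$ and put arbitrary constraints on a Ramanujan graph of degree
at least $Ck^2/\e^4$, for a large constant $C$. Then $R\le2$. Our algorithm is
quasi-polynomial for all such $k$, and polynomial for
$k\le\exp(\log^{1/6}n)$. Earlier bounds are polynomial only if $k=O(\log n)$.

\paragraph{Results for the Lasserre hierarchy.}
The algorithm of Theorem~\ref{thm:main} solves many small SDPs and does not use a
hierarchy. For the Lasserre hierarchy we do not remove the factor $k$ from
\eqref{eq:brs}, but we improve both the threshold and the dependence on $\e$.

\begin{theorem}\label{thm:lasserre}
Let $\tau\in[0,1)$, $\gamma>0$ and $r\ge1$. Every $r$-round Lasserre solution of
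value $\sigma$ can be rounded in polynomial time to an assignment of expected
value at least
\[
  \sigma-\frac{1+\gamma}{2}
  \sqrt{(k-1)\tau+\frac{4k\cdot\rank_{>\tau}(G)}{\gamma r}}\,.
\]
In particular, the loss is at most $\e$ if
$r\ge(8k/\e^2)\cdot\rank_{>\e^2/2k}(G)$.
\end{theorem}

On an expander with second eigenvalue $\lambda\ge0$, the integrality gap is thus at
most $\frac12\sqrt{(k-1)\lambda}$, up to a term that vanishes as $r/k$ grows. The
next theorem shows that neither the order $1/k$ of the threshold nor the constant
$\frac12$ can be improved.

\begin{theorem}\label{thm:gap}
Fix a power of two $k\ge4$. For infinitely many $n$ there is a \csp{} instance
with $n$ variables and alphabet size $k$ such that
\begin{enumerate}
\item all eigenvalues of $G$ but the largest lie in $[0,\frac1{k-1}+o(1)]$,
\item $\opt(\Ins)\le\frac12+\sqrt{\frac{\ln k}{2(k-1)}}+o(1)$,
\item the Lasserre value after $n/\log^{O(1)}n$ rounds is $1$.
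\end{enumerate}
\end{theorem}

\subsection{Related works}

\paragraph{Algorithms for low threshold rank.}
Guruswami and Sinop~\cite{GS11} obtained results similar to \cite{BRS11}
independently, and later sped up the solution of such relaxations~\cite{GS12}. The
method of \cite{BRS11} was extended to higher arity in~\cite{AJT19}, and weak
regularity lemmas give an alternative approach~\cite{OGT13,JST21}. The closest
recent work is by Anderson, Hopkins, Rajaraman and Steurer~\cite{AHRS25}. Rescaled
to additive error $\e$, their algorithm for general 2-CSPs has threshold
$\Theta(\e/k)^2$ and takes time $\exp(\tilde O(Rk^4/\e^4))$ times a near-linear
function of the number of constraints. We improve the first factor, but we do not
match their near-linear second factor or their stronger bounds for
\textsc{Max Cut}.

\paragraph{Dense CSPs and free games.}
A free game is a 2-CSP on a complete bipartite graph, so it has $R=1$. Under the
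Exponential Time Hypothesis, free games need quasi-polynomial time already for
constant $\e$~\cite{AIM14}. Golowich~\cite{Gol26} recently showed under the same
hypothesis that the power $\e^{-2}$ in the exponent is also needed. These lower
bounds, which are stated for deterministic algorithms, indicate that the
dependence on $k$ and $\e$ in Theorem~\ref{thm:main} is right up to the power of
the logarithm.

\paragraph{Ideas we build on.}
The passage from local to global correlation, the tensoring of covariance vectors
and the rounding scheme of Section~\ref{sec:warmup} come from \cite{BRS11}.
Lemma~\ref{lem:two} is related to the comparisons between threshold ranks in
\cite{BHSV25,AHRS25}. Estimating linear forms by sampling and then solving a linear
program goes back to \cite{AKK95}. We construct dense models by duality, as in
\cite{Gow10,RTTV08}, and, as in \cite{HR11}, we only ask for a model bounded in
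$L_2$. Our decomposition is inspired by the density-increment decompositions of
\cite{AFKLM24}. Theorem~\ref{thm:gap} applies the standard
constraint-versus-constraint reduction to known lower bounds for random
CSPs~\cite{Tul09,KMOW17}.

\section{Our techniques}

This section is an informal outline of the proof of Theorem~\ref{thm:main}. Think
of $G$ as an expander and of $\e$ as a constant.

\paragraph{Guessing the field.}
Let $B$ be the payoff matrix, indexed by (vertex, label) pairs, and let $y$ be the
indicator of an optimal assignment. The entry $(By)(i,a)$ is what vertex $i$ earns
from label $a$ if its neighbors follow $y$. We call $By$ the \emph{field} of $y$.
It is enough to guess the field approximately, for most vertices and
\emph{all} their labels. In a dense instance $B$ has bounded entries, so an
average of $O(\log k)$ columns will do. In a sparse instance such an average is
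zero at almost every vertex.

\paragraph{Models with heavy tails.}
Expansion lets us replace $B$ by a \emph{model} $M$ that produces nearly the same
fields and has rows of bounded $L_2$ norm. But this norm averages over all labels,
and $y$ uses only a $1/k$ fraction of them. The large entries of a row may sit
exactly on these labels, in which case we would need about $k$ sampled columns.

\paragraph{Large entries locate the solution.}
The main observation is that this bad case is informative: the large entries of
such a row are rare, and they point to labels used by $y$. We maintain a known
function $e$, the \emph{envelope}, that lies above the unknown function $g$ whose
field remains to be estimated. At first $e=1$ and $g=y$. We split $g$ into a light
part, on which sampling works, and a mixture of pieces, each of which sits on the
large entries of one row. We then replace the mixture by the average of a few
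random pieces. This hardly changes the field, and the rows of these pieces define
a new envelope with half the $L_2$ norm. We compute a model adapted to the new
envelope and repeat. The norm starts at $\sqrt k$, so after $O(\log k)$ rounds
almost nothing is left.

\paragraph{Keeping the threshold.}
As $g$ concentrates on fewer vertices, one might expect to need better expansion.
However, the error of the model is governed by the same quantity $\norm{e}_2$ that
measures our progress. These errors therefore decrease geometrically, and the
threshold needed in the first round suffices throughout.

\section*{Organization}

Section~\ref{sec:prelim} sets up notation. As a warmup we prove
Theorem~\ref{thm:lasserre} in Section~\ref{sec:warmup}. Section~\ref{sec:main}
contains the main algorithm and its analysis. The spectral inequalities used in
these two sections are proved in Section~\ref{sec:lg}, and the models are
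constructed in Section~\ref{sec:model}. Section~\ref{sec:gap} proves
Theorem~\ref{thm:gap}.

\section{Preliminaries}\label{sec:prelim}

\subsection{2-CSPs}

Let $V=[n]$ and let $G$ be a symmetric stochastic matrix. We write $i\in V$ for a
uniformly random vertex, and $ij\sim G$ for an ordered pair chosen with
probability $G_{ij}/n$. An instance is given by payoffs
$\Pi_{ij}\colon[k]^2\to[0,1]$ with $\Pi_{ij}(a,b)=\Pi_{ji}(b,a)$, and
$\val(y)=\E_{ij\sim G}\Pi_{ij}(y_i,y_j)$. Parallel constraints are averaged into
one payoff. On a loop only the values $\Pi_{ii}(a,a)$ matter, and we set
$\Pi_{ii}(a,b)=\frac12(\Pi_{ii}(a,a)+\Pi_{ii}(b,b))$. With this convention,
drawing the labels independently from distributions $x(i,\cdot)$ gives expected
value
\begin{equation}\label{eq:indep}
  \E_{ij\sim G}\sum_{a,b}\Pi_{ij}(a,b)\,x(i,a)\,x(j,b).
\end{equation}
As is customary, we ignore the exponentially small numerical errors in computing
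eigenvectors and in sampling.

\subsection{Lasserre Hierarchy}

We follow the conventions of \cite{BRS11}. An $r$-round solution provides local
random variables $X_1,\dots,X_n$ over $[k]$, any $r+2$ of which have a joint
distribution, and these distributions are consistent. Its value is
$\E_{ij\sim G}\E\,\Pi_{ij}(X_i,X_j)$. Let $X_{ia}$ be the indicator of $X_i=a$,
and let $\Var X_i=\sum_a\Var X_{ia}\in[0,1]$. After conditioning on the values of
at most $r$ variables, the matrix $(\Cov(X_{ia},X_{jb}))$ is positive
semidefinite (PSD). We treat matrices as vectors under the Frobenius inner product,
which is nonnegative on pairs of PSD matrices.

\subsection{The Reference Measure}\label{sec:measure}

Fix $\tau\in[0,1)$. Let $f_1,\dots,f_n$ be eigenfunctions of $G$, orthonormal for
the uniform measure, with eigenvalues $\lambda_1,\dots,\lambda_n$. In the
\emph{one-sided case}, $R=\rank_{>\tau}(G)$ and $f_1,\dots,f_R$ are those with
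$\lambda_t>\tau$. In the \emph{two-sided case}, $R=\rank^\pm_{>\tau}(G)$ and they
are those with $|\lambda_t|>\tau$. In both cases $R\ge1$.

Let $\rho_i^2=\sum_{t\le R}f_t(i)^2$ be the leverage score of $i$, and let $\pi$
be the probability distribution on $V$ proportional to $1+\rho_i/\sqrt R$. Since
$\E_{i\in V}\rho_i\le\sqrt R$, we have
\begin{equation}\label{eq:pi}
  1/n\le2\pi_i\qquad\text{and}\qquad\rho_i/n\le2\sqrt R\,\pi_i .
\end{equation}

\section{Warmup -- Lasserre Rounding at Threshold
\texorpdfstring{$\e^2/k$}{eps\^{}2/k}}\label{sec:warmup}

We use the following form of the local-to-global principle, proved in
Section~\ref{sec:lg}.

\begin{lemma}\label{lem:lg}
(a) In the one-sided case, if $\ip{v_i,v_j}\ge0$ for all $i,j\in V$, then
\[
  \E_{ij\sim G}\ip{v_i,v_j}
  \le\tau\E_{i\in V}\norm{v_i}^2+4R\E_{i,j\sim\pi}\ip{v_i,v_j}.
\]
(b) In the two-sided case, if $\ip{v_i,v'_j}\ge0$ for all $i,j\in V$, then
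\[
  \E_{ij\sim G}\ip{v_i,v'_j}
  \le\tau\Bigl(\E_{i\in V}\norm{v_i}^2\E_{j\in V}\norm{v'_j}^2\Bigr)^{1/2}
  +4R\E_{i,j\sim\pi}\ip{v_i,v'_j}.
\]
\end{lemma}

This section uses the one-sided case. The next lemma relates the error of
independent sampling to the drop in variance under conditioning. We gain over
\cite{BRS11} by normalizing the covariances as in a smoothed $\chi^2$-divergence.

\begin{lemma}\label{lem:chi}
Suppose $(\Cov(X_{ia},X_{jb}))$ is PSD, and let $\gamma>0$. There are PSD matrices
$S_i$ with $\norm{S_i}^2\le k-1$ such that for all $i,j\in V$,
\[
  \frac1{(1+\gamma)^2}\Bigl(\sum_{a,b}|\Cov(X_{ia},X_{jb})|\Bigr)^2
  \le\ip{S_i,S_j}
  \le\frac k\gamma\bigl(\Var X_i-\E\Var[X_i\mid X_j]\bigr).
\]
\end{lemma}

\begin{proof}
Choose vectors with $\ip{v_{ia},v_{jb}}=\Cov(X_{ia},X_{jb})$. Put
$p_{ia}=\E X_{ia}$, $\mu_{ia}=p_{ia}+\gamma/k$ and
$S_i=\sum_av_{ia}v_{ia}^\top/\mu_{ia}$. The Gram matrix of $v_{i1},\dots,v_{ik}$
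is $\mathrm{diag}(p_i)-p_ip_i^\top$. It has rank at most $k-1$ and is
$\preceq\mathrm{diag}(\mu_i)$. So $S_i\preceq I$ has rank at most $k-1$, which
gives the norm bound. Next,
\[
  \ip{S_i,S_j}=\sum_{a,b}\frac{\Cov(X_{ia},X_{jb})^2}{\mu_{ia}\mu_{jb}}.
\]
The lower bound follows by Cauchy--Schwarz from
$\sum_{a,b}\mu_{ia}\mu_{jb}=(1+\gamma)^2$. For the upper bound, use
$\mu_{ia}\ge\gamma/k$, $\mu_{jb}\ge p_{jb}$ and
\[
  \sum_{b:\,p_{jb}>0}\frac{\Cov(X_{ia},X_{jb})^2}{p_{jb}}
  =\Var\bigl(\E[X_{ia}\mid X_j]\bigr)
  =\Var X_{ia}-\E\Var[X_{ia}\mid X_j].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lasserre}]
We run the propagation rounding of \cite{BRS11} with seeds drawn from $\pi$. Pick
$t\in\{0,\dots,r-1\}$ uniformly and a tuple $J\sim\pi^t$. Sample $X_J$, and then
label all vertices independently from their marginals conditioned on $X_J$.

Fix $J$ and $X_J$, and consider the conditioned variables. By \eqref{eq:indep},
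their value exceeds the expected value of the output by
$\E_{ij\sim G}\sum_{a,b}\Pi_{ij}(a,b)\Cov(X_{ia},X_{jb})$. The covariances sum to
zero over $a,b$, so we may replace $\Pi_{ij}$ by $\Pi_{ij}-\frac12$. By
Lemmas~\ref{lem:chi} and~\ref{lem:lg}(a), the loss is at most
\[
  \frac{1+\gamma}2\Bigl(\E_{ij\sim G}\ip{S_i,S_j}\Bigr)^{1/2}
  \le\frac{1+\gamma}2\Bigl((k-1)\tau+\frac{4kR}\gamma
  \E_{i,j\sim\pi}\bigl(\Var X_i-\E\Var[X_i\mid X_j]\bigr)\Bigr)^{1/2}.
\]
Let $\Psi_t=\E_{J\sim\pi^t}\E_{X_J}\E_{i\sim\pi}\Var[X_i\mid X_J]\in[0,1]$.
Averaged over $t$, $J$ and $X_J$, the drop in variance above equals
$\E_t(\Psi_t-\Psi_{t+1})\le1/r$. Concavity of the square root gives the first
claim. For the second, take $\gamma=1$ and $\tau=\e^2/2k$.
\end{proof}

\section{Large-Alphabet 2-CSP on Low Rank Graphs}\label{sec:main}

Fix $\eta\in(0,\frac12]$. From here to the end of Section~\ref{sec:model} (except
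in the proof of Lemma~\ref{lem:lg}), $R$ and $\pi$ come either from the one-sided
case with $\tau=\eta^2/k^2$, or from the two-sided case with $\tau=\eta^2/k$.

\paragraph{Fields.}
Let $U=V\times[k]$, and give the point $(i,a)$ measure $\pi_i$, so that $U$ has
total measure $k$. Integrals, inner products and the norms $\norm\cdot_1$,
$\norm\cdot_2$ of functions on $U$ refer to this measure. A matrix $M$ on
$U\times U$ acts by $(Mg)(u)=\int M(u,w)g(w)\,dw$. Define the symmetric matrix $B$
and the norm $\norm\cdot_*$ by
\[
  B\bigl((i,a),(j,b)\bigr)=\frac{G_{ij}\,\Pi_{ij}(a,b)}{n\,\pi_i\pi_j},
  \qquad
  \norm h_*=\E_{i\sim\pi}\max_a|h(i,a)|.
\]
A \emph{fractional assignment} is a function $x\ge0$ on $U$ with
$\sum_ax(i,a)=1$ for all $i$. We identify assignments with their indicators. The
quantity \eqref{eq:indep} equals $\ip{x,Bx}$.

For $g\ge0$ on $U$, let $W_g(i)=\frac1{n\pi_i}\sum_{j,b}G_{ij}\,g(j,b)$. Using
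\eqref{eq:pi},
\begin{equation}\label{eq:W}
  0\le(Bg)(i,a)\le W_g(i)
  \qquad\text{and}\qquad
  \norm{Bg}_*\le\E_{i\sim\pi}W_g(i)\le2\norm g_1 .
\end{equation}
Also by \eqref{eq:pi}, the field $By$ of an assignment $y$ takes values in
$[0,2]$. The following lemma reduces our task to estimating this field.

\begin{lemma}\label{lem:lp}
Given $h\colon U\to\R$, one can find in polynomial time an assignment whose value
is at least $\val(y)-4\norm{By-h}_*$ for every assignment $y$.
\end{lemma}

\begin{proof}
Use linear programming to find a fractional assignment $x$ that minimizes
$\norm{Bx-h}_*$. Then
\[
  \ip{y,By}-\ip{x,Bx}=\ip{y+x,B(y-x)}\le2\norm{B(y-x)}_*\le4\norm{By-h}_* .
\]
Round $x$ by the method of conditional expectations.
\end{proof}

\paragraph{Envelopes and Models.}
The algorithm keeps track of an envelope. The fragment below it is known only to
the analysis.

\begin{definition}
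An \emph{envelope} is a function $e>0$ on $U$ with $\norm e_2^2\le k$. Its
\emph{size} is $s=\norm e_2/\sqrt k\in(0,1]$, and its \emph{density} is
$\nu=e^2/\norm e_2^2$. A \emph{fragment} is a function $g\ge0$ on $U$ with
$\norm g_1\le1$ that is nonzero on at most one label of each vertex.
\end{definition}

By Cauchy--Schwarz, envelopes satisfy $\norm e_1\le sk$ and fragments satisfy
$\norm g_1\le\norm g_2$. The spectrum of $G$ enters only through the next two
lemmas, which are proved in Sections~\ref{sec:lg} and~\ref{sec:model}
respectively.

\begin{lemma}\label{lem:spread}
Every fragment $g$ satisfies
$\E_{i\sim\pi}W_g(i)^2\le36R+4(\eta/k)^2\norm g_2^2$.
\end{lemma}

\begin{lemma}[Models]\label{lem:model}
Given an envelope $e$ of size $s$ and density $\nu$, one can compute in polynomial
time a matrix $M$ on $U\times U$ such that
\begin{enumerate}
\item the numbers $r_i=\max_a\bigl(\int M((i,a),w)^2\,\nu(w)\,dw\bigr)^{1/2}$
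  satisfy $\E_{i\sim\pi}r_i^2\le64R$,
\item $\norm{(B-M)g}_*\le6\eta\sqrt s$ for every fragment $g\le e$.
\end{enumerate}
\end{lemma}

\paragraph{The Algorithm.}
Set
\[
  \ell=\lceil\log_2(k/\eta)\rceil,\qquad
  \delta=\frac\eta\ell,\qquad
  \alpha=\frac\delta{\sqrt R},\qquad
  L=\frac{16}\alpha,\qquad
  m=\Bigl\lceil\frac{32\ell^2}{\alpha^2}\Bigr\rceil .
\]
Note that $\ln(2k)\le\ell$ and $4/\delta\le2k/\delta\le4^\ell$. The symbol $\bot$
denotes an empty sample, and every matrix entry or function indexed by $\bot$ is
zero.

\begin{algorithm}[Envelope Sampling]\label{alg}
Start with $e=1$ and $h=0$. Repeat the following round $\ell$ times.
\begin{enumerate}
\item Compute $M$ and $(r_i)$ for $e$ by Lemma~\ref{lem:model}. For $u=(i,a)$ let
  $Z(u,w)=M(u,w)/r_i$, or $0$ if $r_i=0$. Let $\bar Z$ be $Z$ with all entries of
  absolute value above $L$ set to zero.
\item Draw $u_1,\dots,u_m,w_1,\dots,w_m$ independently. Each is $\bot$ with
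  probability $\frac12$. Otherwise $u_t$ has density $1/k$ on $U$, and $w_t$ has
  density $e/\norm e_1$.
\item Add to $h$ the function
  $\hat h(i,a)=\frac{r_i}m\sum_t\bar Z((i,a),w_t)$.
\item Replace $e$ by $e'=e\psi$, where
  $\psi(w)=\bigl(\frac18+\frac1{8m}\sum_tZ(u_t,w)^2\bigr)^{1/2}$.
\end{enumerate}
Finally, clip the entries of $h$ to $[0,2]$ and output $h$.
\end{algorithm}

Every row of $Z$ satisfies $\int Z(u,w)^2\nu(w)\,dw\le1$, so
$\int\psi^2\nu\le\frac14$. Hence, whatever the samples are, $e'$ is an envelope and
\begin{equation}\label{eq:halve}
  \norm{e'}_2\le\tfrac12\norm e_2 .
\end{equation}

\paragraph{Light and Heavy Parts.}
We now analyze one round. Fix the envelope $e$, the matrices $M$ and $Z$ computed
from it, and a fragment $g\le e$. Let
\[
  \chi(z)=\min\{z^2/L,\ |z|\}.
\]
This function accounts both for the variance of the entries that we keep and for
the mass of the entries that we discard. The next lemma removes pieces from $g$
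until $\chi$ is small in almost all rows.

\begin{lemma}\label{lem:split}
There are weights $\theta\colon U\to[0,1/\delta]$ with $\int\theta\le1$, fragments
$\gl$ and $(g_u)_{u\in U}$, and a set $Y\subseteq V$ with $\pi(Y)\ge1-\delta$,
such that
\begin{enumerate}
\item $g=\gl+\gh$, where $\gh=\int\theta(u)g_u\,du$,
\item $g_u(w)\le g(w)\,\chi(Z(u,w))/\alpha$ for all $u,w\in U$,
\item $\int\gl(w)\,\chi(Z(u,w))\,dw\le\alpha$ for all $u\in Y\times[k]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\chi_u=\chi(Z(u,\cdot))$. Maximize $\int\theta$ over all
$\theta\colon U\to[0,1/\delta]$ and all functions $z_u\ge0$ on $U$ subject to
\[
  \norm{z_u}_1=\theta(u),\qquad
  z_u\le\theta(u)\,g\chi_u/\alpha,\qquad
  \textstyle\int z_u\,du\le g .
\]
The feasible set is compact and contains zero, so there is a maximizer. Let
$g_u=z_u/\theta(u)$, or $g_u=0$ if $\theta(u)=0$, and let $\gl=g-\int z_u\,du$.
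Items 1 and 2 hold, and $\int\theta\le\norm g_1\le1$. Let $Y$ be the set of
vertices $i$ with $\theta(i,a)<1/\delta$ for all $a$. Since $\int\theta\le1$, we
have $\pi(Y)\ge1-\delta$.

Suppose that $\beta=\int\gl\chi_u>\alpha$ for some $u\in Y\times[k]$. Add $\kappa$
to $\theta(u)$ and add $\kappa\gl\chi_u/\beta$ to $z_u$. The first two constraints
are preserved, because $\gl\chi_u/\beta$ has integral $1$ and is at most
$g\chi_u/\alpha$. For small $\kappa>0$, the third constraint and the bound
$\theta(u)\le1/\delta$ are preserved too. This contradicts maximality and proves
item~3.
\end{proof}

We compare step~2 of the algorithm with an \emph{ideal experiment}. In it the
samples are again independent, but $u_t$ has density $\theta$ and $w_t$ has
density $\gl$. In both cases the remaining probability goes to $\bot$. Define
\[
  \tilde g=\frac1m\sum_{t=1}^m g_{u_t}
  \qquad\text{and}\qquad
  g'=\min\{\tilde g,\ e'\}.
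\]
Then $\E\tilde g=\gh$. Also $g'$ is a fragment below $e'$, because every $g_u$ is
a fragment supported inside the support of $g$.

\paragraph{Fitting under the New Envelope.}
The following lemma shows that little is lost when we cut $\tilde g$ down to $e'$.

\begin{lemma}\label{lem:cap}
In the ideal experiment, $\E\norm{\tilde g-g'}_1\le\delta$.
\end{lemma}

\begin{proof}
Fix $w$ with $g(w)>0$, and write $\psi=\psi(w)$. Let
$\xi_t=g_{u_t}(w)/(m\,g(w))$ and $N=\sum_t\xi_t$. The $\xi_t$ are independent and
nonnegative, and $\E N=\gh(w)/g(w)\le1$. If $N\le\psi$, then
$\tilde g(w)=g(w)N\le e'(w)$. Therefore
$0\le\tilde g(w)-g'(w)\le g(w)N\mathbf 1_{N>\psi}$, and it suffices to show that
$\E N\mathbf 1_{N>\psi}\le\delta$.

We have $\xi_t\le\chi(Z(u_t,w))/(\alpha m)$ and $\sum_tZ(u_t,w)^2\le8m\psi^2$. The
two bounds in the definition of $\chi$ give, with $p=2\ell$,
\[
  N\le\frac{8\psi^2}{\alpha L}=\frac{\psi^2}2
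  \qquad\text{and}\qquad
  \sum_t\xi_t^2\le\frac{8\psi^2}{\alpha^2m}\le\frac{\psi^2}{p^2}.
\]
So if $N>\psi$, then $N>2$ and $\sum_t\xi_t^2\le N^2/p^2$. Let $D\ge0$ be the sum
of $\xi_{t_1}\cdots\xi_{t_p}$ over all ordered tuples of distinct indices. If
$N>\psi$, then
\[
  D\ge N^p-\binom p2N^{p-2}\sum_t\xi_t^2\ge\tfrac12N^p\ge2^{p-2}N .
\]
By independence, $\E D\le(\E N)^p\le1$. Hence
$\E N\mathbf 1_{N>\psi}\le4\cdot4^{-\ell}\le\delta$.
\end{proof}

\paragraph{Combining the Estimates.}
We can now show that, with a probability that is not too small, a round accounts
for the field of $g$ up to the field of a fragment below the new envelope.

\begin{lemma}\label{lem:round}
Let $e$ have size $s$, let $g\le e$ be a fragment, and let $Y$ be as in
Lemma~\ref{lem:split}. With probability at least $\frac12\cdot4^{-2\ell m}$ over
the samples of Algorithm~\ref{alg}, there is a fragment $g'\le e'$ such that
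\[
  \norm{\mathbf 1_Y\cdot(Bg-\hat h-Bg')}_*\le6\eta\sqrt s+60\delta .
\]
\end{lemma}

\begin{proof}
We first work in the ideal experiment. Write
\[
  Bg-\hat h-Bg'
  =(B-M)\gl+(M\gl-\hat h)+B(\gh-\tilde g)+B(\tilde g-g').
\]
The first term has norm at most $6\eta\sqrt s$ by Lemma~\ref{lem:model}.

For the second term, let $u=(i,a)$ with $i\in Y$. Item~3 of Lemma~\ref{lem:split}
gives
\[
  |((Z-\bar Z)\gl)(u)|\le\alpha
  \qquad\text{and}\qquad
  \E\bar Z(u,w_t)^2\le L\alpha=16 .
\]
The variable $\bar Z(u,w_t)$ has mean $(\bar Z\gl)(u)$ and absolute value at most
$L$. By Fact~\ref{fact}(b),
\[
  \E\max_a|(M\gl-\hat h)(i,a)|
  \le r_i\Bigl(\alpha+\sqrt{32\ell/m}+L\ell/m\Bigr)\le3\alpha r_i .
\]
Since $\E_{i\sim\pi}r_i\le8\sqrt R$, we get
$\E\norm{\mathbf 1_Y\cdot(M\gl-\hat h)}_*\le24\delta$.

For the third term, item~2 of Lemma~\ref{lem:split} gives
$g_u\le e\,|Z(u,\cdot)|/\alpha$, so
$\norm{g_u}_2^2\le\norm e_2^2/\alpha^2\le k/\alpha^2$. By Lemma~\ref{lem:spread},
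$\E_{i\sim\pi}W_{g_u}(i)^2\le36R+4R\ell^2/k$ for every $u$. At each vertex $i$,
apply Fact~\ref{fact}(a) to the vectors $(Bg_{u_t})(i,\cdot)$, and then average
over $i\sim\pi$. Using \eqref{eq:W}, concavity and $\ln(2k)\le\min\{\ell,k\}$,
\[
  \E\norm{B(\gh-\tilde g)}_*
  \le\Bigl(\frac{8\ln(2k)\,(36R+4R\ell^2/k)}m\Bigr)^{1/2}
  \le\Bigl(\frac{320R\ell^2}m\Bigr)^{1/2}\le4\delta .
\]

The fourth term has expected norm at most $2\delta$, by \eqref{eq:W} and
Lemma~\ref{lem:cap}. By Markov's inequality, with probability at least $\frac12$
the last three terms together contribute at most $60\delta$.

It remains to return to the algorithm. We have $\theta\le1/\delta$, $\gl\le e$ and
$\norm e_1\le k$. So every value of a single sample, including $\bot$, is at least
$\delta/2k\ge4^{-\ell}$ times as likely in the algorithm as in the ideal
experiment. There are $2m$ independent samples, and the lemma follows.
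\end{proof}

\begin{theorem}\label{thm:field}
Algorithm~\ref{alg} runs in time $\poly(n,k,1/\eta)$. For every assignment $y$,
its output satisfies $\norm{By-h}_*\le85\eta$ with probability at least
$\exp(-O(R\ell^6/\eta^2))$.
\end{theorem}

\begin{proof}
The running time is polynomial because $R\le n$. Let $e_d$ be the envelope after
$d$ rounds. By \eqref{eq:halve} it has size at most $2^{-d}$. The function $g_0=y$
is a fragment below $e_0=1$. Apply Lemma~\ref{lem:round} to each round in turn,
conditioned on the earlier rounds. With probability at least
$(\frac12\cdot4^{-2\ell m})^\ell=\exp(-O(R\ell^6/\eta^2))$, all rounds succeed and
give fragments $g_d\le e_d$ for $d\le\ell$.

In that event, let $Y$ be the intersection of the $\ell$ sets of vertices used.
Then $\pi(Y)\ge1-\eta$. Summing over the rounds, we have before clipping
\[
  \norm{\mathbf 1_Y\cdot(By-h-Bg_\ell)}_*
  \le\sum_{d\ge0}6\eta\,2^{-d/2}+60\delta\ell\le81\eta .
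\]
Moreover, $\norm{Bg_\ell}_*\le2\norm{g_\ell}_1\le2\norm{g_\ell}_2
\le2\sqrt k\,2^{-\ell}\le2\eta$. Since $By$ takes values in $[0,2]$, clipping
increases no error and makes every error at most $2$. The vertices outside $Y$
therefore contribute at most $2\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta=\e/340$ and $c=340^{-2}$, and use whichever of the two cases has the
smaller $R$. Run Algorithm~\ref{alg} independently $\exp(O(R\ell^6/\eta^2))$
times, apply Lemma~\ref{lem:lp} to every output, and return the best assignment.
By Theorem~\ref{thm:field} for an optimal $y$, with probability at least $2/3$ its
value is at least $\opt(\Ins)-4\cdot85\eta=\opt(\Ins)-\e$.
\end{proof}

\section{From Local to Global Correlation}\label{sec:lg}

\begin{proof}[Proof of Lemma~\ref{lem:lg}]
In part (a), set $v'_i=v_i$. Let $\hat v_t=\E_{i\in V}f_t(i)v_i$, and define
$\hat v'_t$ in the same way. Then
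$\E_{ij\sim G}\ip{v_i,v'_j}=\sum_t\lambda_t\ip{\hat v_t,\hat v'_t}$. A term with
$t>R$ is at most $\tau\norm{\hat v_t}\norm{\hat v'_t}$ in both parts. By
Cauchy--Schwarz and Parseval, these terms sum to at most the first term of the
claimed bound. The remaining terms sum to
\[
  \E_{i,j\in V}\Bigl(\sum_{t\le R}\lambda_tf_t(i)f_t(j)\Bigr)\ip{v_i,v'_j}
  \le\E_{i,j\in V}\rho_i\rho_j\ip{v_i,v'_j}
  \le4R\E_{i,j\sim\pi}\ip{v_i,v'_j},
\]
where we used $\ip{v_i,v'_j}\ge0$ and \eqref{eq:pi}.
\end{proof}

In what follows we use \eqref{eq:pi} to bound uniform averages of nonnegative
quantities by twice their $\pi$-averages.

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $W=W_g$ and $\bar g(j)=\sum_bg(j,b)$, and take norms in $L_2(\pi)$. Then
$\norm{\bar g}=\norm g_2$, $\E_\pi\bar g\le1$, $\E_\pi W\le2$ and
$\norm W^2=\E_{ij\sim G}W(i)\bar g(j)$.

In the one-sided case, apply Lemma~\ref{lem:lg}(a) to the nonnegative numbers
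$v_i=W(i)+\bar g(i)$ to get
\[
  2\norm W^2\le\E_{ij\sim G}v_iv_j\le4\tau\norm W^2+4\tau\norm{\bar g}^2+36R .
\]
The claim follows because $\tau=(\eta/k)^2\le\frac14$. In the two-sided case,
Lemma~\ref{lem:lg}(b) gives
\[
  \norm W^2\le2\tau\norm W\norm{\bar g}+8R
  \le\tfrac12\norm W^2+2\tau^2\norm{\bar g}^2+8R .
\]
The claim follows because $\tau\le\eta/k$.
\end{proof}

The construction of models needs a bound for two different families of matrices,
in terms of the global correlation \emph{between} the families only. In the
one-sided case we obtain it by a change of basis that makes the two means agree.

\begin{lemma}\label{lem:two}
Let $s\in(0,1]$, and let $S_i,T_i$ $(i\in V)$ be PSD matrices such that
\[
  S_i\preceq I,\quad \Tr S_i\le k,\quad T_i\preceq s^2kI,\quad
  \E_{j\sim\pi}\Tr T_j\le sk,\quad \E_{j\sim\pi}\norm{T_j}^2\le s^2k .
\]
Then $\E_{ij\sim G}\ip{S_i,T_j}\le4\eta^2s+8R\E_{i,j\sim\pi}\ip{S_i,T_j}$.
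\end{lemma}

\begin{proof}
In the two-sided case this follows from Lemma~\ref{lem:lg}(b), since
$\norm{S_i}^2\le k$ and $\tau\sqrt{k\cdot2s^2k}=\sqrt2\,\eta^2s$.

Consider the one-sided case. For $\zeta>0$, let $\bar S=\E_\pi S_i+\zeta I$ and
$\bar T=\E_\pi T_i+\zeta I$. The positive definite matrix
$Q=\bar S^{-1/2}(\bar S^{1/2}\bar T\bar S^{1/2})^{1/2}\bar S^{-1/2}$ satisfies
$Q\bar SQ=\bar T$. Put
\[
  S'_i=Q^{1/2}S_iQ^{1/2},\qquad T'_i=Q^{-1/2}T_iQ^{-1/2},\qquad
  C=Q^{1/2}\bar SQ^{1/2}=Q^{-1/2}\bar TQ^{-1/2}.
\]
Then $\ip{S'_i,T'_j}=\ip{S_i,T_j}$ and $\norm C^2=\ip{\bar S,\bar T}$. The PSD
matrices $v_i=S'_i+T'_i$ satisfy $\E_\pi v_i\preceq2C$, and so
$\E_{i,j\sim\pi}\ip{v_i,v_j}\le4\ip{\bar S,\bar T}$. From $S_i\preceq I$ and
$T_i\preceq s^2kI$ we get
\begin{align*}
  \E_\pi\norm{S'_i}^2&=\E_\pi\ip{S_i,QS_iQ}\le\Tr(Q\bar SQ)=\Tr\bar T,\\
  \E_\pi\norm{T'_i}^2&=\E_\pi\ip{T_i,Q^{-1}T_iQ^{-1}}
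  \le s^2k\Tr(Q^{-1}\bar TQ^{-1})=s^2k\Tr\bar S .
\end{align*}
By the symmetry of $G$ and Lemma~\ref{lem:lg}(a),
\[
  2\E_{ij\sim G}\ip{S_i,T_j}\le\E_{ij\sim G}\ip{v_i,v_j}
  \le4\tau\bigl(\Tr\bar T+s^2k\Tr\bar S\bigr)+16R\ip{\bar S,\bar T}.
\]
Let $\zeta\to0$. In the limit the first term is at most
$4\tau(sk+s^2k^2)\le8\eta^2s$, and the second is
$16R\E_{i,j\sim\pi}\ip{S_i,T_j}$.
\end{proof}

\section{On Dense Models below an Envelope}\label{sec:model}

In this section we prove Lemma~\ref{lem:model}. Fix an envelope $e$ of size $s$
and density $\nu$. For matrices on $U\times U$, write $\ip{M,F}_U=\iint MF$. Let
$\mathcal M$ be the set of matrices that satisfy item~1 of
Lemma~\ref{lem:model}. Let $\mathcal F$ be the set of matrices
$F(u,w)=\ip{v_u,v'_w}$ that come from vectors with the following properties.
\begin{itemize}
\item For each $i$, the vectors $v_{(i,a)}$ are pairwise orthogonal and
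  $\sum_a\norm{v_{(i,a)}}^2\le1$.
\item For each $j$, the vectors $v'_{(j,b)}$ are pairwise orthogonal. Moreover,
  $\norm{v'_w}\le e(w)$ for all $w$, and $\int\norm{v'_w}^2/e(w)\,dw\le1$.
\end{itemize}
These are linear conditions on the Gram matrix, so one can optimize over
$\mathcal F$ by semidefinite programming. Both $\mathcal M$ and $\mathcal F$ are
compact and convex. We first show that every single $F$ can be matched by a model.

\begin{lemma}\label{lem:dual}
For every $F\in\mathcal F$ there is $M\in\mathcal M$ with
$\ip{B-M,F}_U\le\eta\sqrt{32s}$.
\end{lemma}

\begin{proof}
We may assume $F\ne0$. Throughout the proof $0/0=0$. Define
\[
  \phi(u)=\Bigl(\int\frac{F(u,w)^2}{\nu(w)}\,dw\Bigr)^{1/2},\qquad
  \Phi_i=\sum_a\phi(i,a),\qquad
  \Gamma=\Bigl(\E_{i\sim\pi}\Phi_i^2\Bigr)^{1/2}.
\]
For $u=(i,a)$, let
\[
  M(u,w)=\frac{8\sqrt R\,\Phi_i}\Gamma\cdot\frac{F(u,w)}{\phi(u)\,\nu(w)} .
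\]
This matrix has $r_i\le8\sqrt R\,\Phi_i/\Gamma$, so $M\in\mathcal M$. Also
$\ip{M,F}_U=8\sqrt R\,\Gamma$. It remains to show that
$\ip{B,F}_U\le\eta\sqrt{32s}+8\sqrt R\,\Gamma$.

We use smoothed weights, as in Lemma~\ref{lem:chi}. For $u=(i,a)$ and $w\in U$,
let
\[
  \mu(u)=\frac{\phi(u)}{\Phi_i}+\norm{v_u}^2,\qquad
  \mu'(w)=\nu(w)+\frac{\norm{v'_w}^2}{e(w)} .
\]
Then $\sum_a\mu(i,a)\le2$ for every $i$, and $\int\mu'\le2$. Define
\[
  S_i=\sum_{u\in\{i\}\times[k]}\frac{v_uv_u^\top}{\mu(u)},\qquad
  T_j=\sum_{w\in\{j\}\times[k]}\frac{v'_w(v'_w)^\top}{\mu'(w)} .
\]
By orthogonality, the nonzero eigenvalues of $S_i$ are among the $k$ numbers
$\norm{v_u}^2/\mu(u)\le1$. Those of $T_j$ are among the numbers
$\norm{v'_w}^2/\mu'(w)$, each of which is at most $e(w)$ and at most
$e(w)^2/\nu(w)=s^2k$. Since $\norm e_1\le sk$ and $\norm e_2^2=s^2k$, the
hypotheses of Lemma~\ref{lem:two} hold. The global correlation is
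\[
  \E_{i,j\sim\pi}\ip{S_i,T_j}
  =\iint\frac{F(u,w)^2}{\mu(u)\mu'(w)}\,du\,dw
  \le\int\frac{\phi(u)^2}{\mu(u)}\,du\le\Gamma^2 .
\]
By Cauchy--Schwarz, \eqref{eq:pi} and Lemma~\ref{lem:two},
\begin{align*}
  \ip{B,F}_U
  &\le\E_{ij\sim G}\sum_{a,b}\bigl|F((i,a),(j,b))\bigr|\\
  &\le\Bigl(\E_{ij\sim G}\sum_{a,b}\mu(i,a)\mu'(j,b)\Bigr)^{1/2}
      \Bigl(\E_{ij\sim G}\ip{S_i,T_j}\Bigr)^{1/2}\\
  &\le\sqrt8\,\bigl(4\eta^2s+8R\Gamma^2\bigr)^{1/2}
  \le\eta\sqrt{32s}+8\sqrt R\,\Gamma .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:model}]
By Lemma~\ref{lem:dual} and the minimax theorem,
\[
  \min_{M\in\mathcal M}\max_{F\in\mathcal F}\ip{B-M,F}_U
  \le\eta\sqrt{32s}<6\eta\sqrt s .
\]
The inner maximum is a convex function of $M$ whose value and subgradient are
given by an SDP, and $\mathcal M$ is the ball of an explicit norm. So the
ellipsoid method finds in polynomial time an $M\in\mathcal M$ for which the
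maximum is at most $6\eta\sqrt s$.

Let $g\le e$ be a fragment. We have $\norm{(B-M)g}_*=\ip{f,(B-M)g}$ for a function
$f$ that is $\pm1$ on one label of each vertex and zero elsewhere. The
one-dimensional vectors $v_u=f(u)$ and $v'_w=g(w)$ satisfy the conditions that
define $\mathcal F$, because $\int g^2/e\le\norm g_1\le1$. This proves item~2.
\end{proof}

\section{Integrality Gaps on Expanders}\label{sec:gap}

In this section we prove Theorem~\ref{thm:gap}. Let $K=k-1$, and let
$H\subseteq\{\pm1\}^K$ be the Hadamard code with its constant coordinate removed.
It has $k$ codewords, and the coordinates of a random codeword are uniform and
pairwise independent. A \emph{random $H$-formula} has $N$ Boolean variables and
$n=\Delta N$ independent clauses. Each clause picks $K$ distinct random variables
with random signs, and requires the resulting literals to form a codeword.
Asymptotic notation refers to $N\to\infty$ with $k$ fixed. We use the following
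special case of \cite[Theorem~1.2]{KMOW17} and the remark after it.

\begin{theorem}[Kothari, Mori, O'Donnell and Witmer]\label{thm:kmow}
With high probability, a random $H$-formula has a sum-of-squares pseudoexpectation
of degree $\Omega(N/(\Delta^2\log\Delta))$ that satisfies all clauses.
\end{theorem}

Take $\Delta=\lceil\log^2N\rceil$. The vertices of our 2-CSP are the clauses, and
the labels of a clause are its $k$ satisfying assignments. To sample a constraint,
pick a variable $z$ with probability proportional to its degree, and pick two
independent uniformly random clauses that contain $z$. The constraint requires
their labels to agree on $z$. Each of the two clauses is uniformly distributed, so
the constraint graph is regular.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We show that each of the three properties holds with high probability.

\emph{Spectrum.} Let $J$ be the $n\times N$ incidence matrix of clauses and
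variables, and let $D$ be the diagonal part of $J^\top J$, which lists the
degrees. The matrix $J^\top J$ is a sum of $n$ independent PSD matrices of norm
$K$. Its expectation has diagonal entries $K\Delta$, one eigenvalue $K^2\Delta$,
and all other eigenvalues at most $K\Delta$. By the matrix Bernstein
inequality~\cite{Tro12}, $J^\top J$ is within $O(\sqrt{\Delta\log N})=o(\Delta)$ of
its expectation in operator norm. Hence all degrees are $(1+o(1))K\Delta$, and the
second eigenvalue of $J^\top J$ is at most $(1+o(1))K\Delta$. Now
$G=\frac1KJD^{-1}J^\top$, so $0\preceq G\preceq\frac{1+o(1)}{K^2\Delta}JJ^\top$.
This gives item~1.

\emph{Optimum.} Fix a labeling. Let $b_z\in[-1,1]$ be the average value that the
clauses containing $z$ give to $z$, and let $\omega_z\in\{\pm1\}$ be its sign. The
labeling has value
\[
  \tfrac12+\tfrac12\E_zb_z^2\le\tfrac12+\tfrac12\E_z\omega_zb_z
  \le\tfrac12+\tfrac12\E_{i\in V}A_i(\omega),
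\]
where $A_i(\omega)$ is the maximum of $\frac1K\sum_{z\in i}\omega_za_z$ over the
labels $a$ of clause $i$. For a fixed $\omega\in\{\pm1\}^N$, the variables
$A_i(\omega)\in[-1,1]$ are independent. Each is a maximum of $k$ averages of $K$
independent random signs, so its mean is at most $\sqrt{2\ln k/K}$. By Hoeffding's
inequality, their average exceeds this bound by $2/\sqrt\Delta$ with probability
at most $\exp(-2N)$. A union bound over $\omega$ gives item~2.

\emph{Lasserre value.} Let $X_{ia}$ be the polynomial of degree $K$ which
indicates that the variables of clause $i$ take the values $a$. The
pseudoexpectation of Theorem~\ref{thm:kmow} satisfies $\sum_aX_{ia}=1$ for every
$i$. Applied to polynomials in the $X_{ia}$, it gives a Lasserre solution with
$n/\log^{O(1)}n$ rounds. If labels $a$ and $b$ disagree on a common variable of
clauses $i$ and $j$, then $X_{ia}X_{jb}=0$ on the Boolean cube. So this solution
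has value~$1$.
\end{proof}

\section*{Conclusions}

For 2-CSPs on graphs of low threshold rank, a large alphabet costs only a
quasi-polynomial factor per large eigenvalue, as it does on dense graphs. We do
not know whether the Lasserre hierarchy achieves this. The decomposition in
Lemma~\ref{lem:split} depends on the assignment in a way that we cannot express
with low-degree polynomials, and it is open whether $R\cdot\poly(\log k,1/\e)$
rounds suffice at a threshold $\poly(\e/k)$.

Two questions about the threshold also remain. Theorem~\ref{thm:main} reaches
$c\e^2/k$ only if negative eigenvalues are counted as well, whereas
Theorem~\ref{thm:lasserre} does not count them. Can one algorithm have both
advantages? Finally, Theorem~\ref{thm:gap} concerns only the Lasserre hierarchy,
and it would be interesting to prove NP-hardness on expanders with second
eigenvalue $O(1/k)$.

\appendix

\section{Facts about Sampling}

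\begin{fact}\label{fact}
Let $\xi_1,\dots,\xi_m$ be independent copies of a random vector $\xi\in\R^k$, and
let $\mathrm{err}=\E\norm{\frac1m\sum_t\xi_t-\E\xi}_\infty$.
\begin{enumerate}
\item[(a)] $\mathrm{err}\le\bigl(8\ln(2k)\,\E\norm\xi_\infty^2/m\bigr)^{1/2}$.
\item[(b)] If $|\xi(a)|\le L$ and $\E\xi(a)^2\le v$ for all $a$, then
  $\mathrm{err}\le\sqrt{2v\ln(2k)/m}+L\ln(2k)/m$.
\end{enumerate}
\end{fact}

\begin{proof}
(a) By symmetrization, $\mathrm{err}\le\frac2m\E\norm{\sum_t\omega_t\xi_t}_\infty$
for independent random signs $\omega_t$. Given the $\xi_t$, every coordinate of
this sum is subgaussian with variance factor $\sum_t\norm{\xi_t}_\infty^2$. So the
expected norm is at most $(2\ln(2k)\sum_t\norm{\xi_t}_\infty^2)^{1/2}$
\cite[Section~2.5]{BLM13}. Now apply Jensen's inequality.

(b) By Bernstein's inequality \cite[Theorem~2.10]{BLM13}, each of the $2k$
variables $\pm\sum_t(\xi_t(a)-\E\xi(a))$ is sub-gamma on the right tail, with
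variance factor $mv$ and scale $L/3$. The expected maximum of these variables is
at most $\sqrt{2mv\ln(2k)}+\frac L3\ln(2k)$ \cite[Corollary~2.6]{BLM13}.
\end{proof}

\end{document}
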